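\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cS}{\mathcal S}
\newcommand{\fs}{\mathfrak s}
\newcommand{\tW}{\widetilde W}
\newcommand{\tX}{\widetilde X}

\title[Exotic definite four-manifolds with $b_2=1$]{Exotic definite four-manifolds with $b_2=1$:\\ even-order subgroups of $\mathrm U(2)$ and the groups $\SL(2,p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

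\begin{abstract}
Let $G$ be a finite subgroup of $\mathrm U(2)$ of even order, or $\SL(2,p)$ for an odd prime $p$. We show that there is a closed definite $4$-manifold with fundamental group $G$ and $b_2=1$ that has infinitely many irreducible smooth structures. Consequently every smooth closed definite $4$-manifold with $b_2>0$ and cyclic fundamental group of even order has infinitely many smooth structures. So do infinitely many integral homology $\CP$'s with finite fundamental group.
\end{abstract}

\maketitle

\section{Introduction}

Manifolds are smooth, compact, connected and oriented unless stated otherwise. A closed $4$-manifold is \emph{irreducible} if, in each of its decompositions as a connected sum of two manifolds, one summand is a homotopy sphere.

\subsection*{Previous results}
Harris, Naylor and Park \cite{HNP} constructed infinitely many smooth structures on a negative definite $4$-manifold with $\pi_1=\Z/2\times\Z/2$ and $b_2=4$. The other results that I know for finite fundamental groups are as follows.

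\begin{itemize}
\item Levine, Lidman and Piccirillo \cite{LLP} found the first exotic definite $4$-manifold. It has $\pi_1=\Z/2$. Stipsicz and Szab\'o \cite{SS} obtained infinitely many smooth structures for $\pi_1=\Z/2$ and every $b_2\ge1$, including irreducible ones for $b_2=1$.
\item Baykur, Stipsicz and Szab\'o \cite{BSS} treated $\pi_1=\Z/(4m+2)$ and every $b_2\geq 1$. They also constructed infinite families of irreducible rational homology $\CP$'s for the groups $R\times\Z/2$, with $R$ the group of a rational homology $3$-sphere, and $\Z/m\times D_m$, with $m$ odd and $D_m$ dihedral of order $2m$. Together with \cite{HK88}, this already gives $b_2=1$ for $\Z/2\times\Z/2$.
\item Ladu and Tagliente \cite{LT} treated $\pi_1=\Z/4k$ for non-spin manifolds with $\min(b^+,b^-)\ge15$. This range excludes definite forms.
\end{itemize}
Every group in these definite examples retracts onto $\Z/2$. For infinite fundamental groups see \cite{CT,Tag}.

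Exotic $4$-spheres have very recently been announced by OpenAI. Conditionally on that announcement, Akhmedov and Park \cite{AP26} obtain exotic copies of $\#^k\CP$ by connected sum with homotopy spheres. We do not use these results, and our examples cannot be obtained from one another in that way.

\subsection*{New results}

\begin{mainthm}\label{A}
Let $G$ be a finite group with $|G|>2$ of one of the following kinds:
\begin{enumerate}
\item[(a)] a subgroup of $\mathrm{SO}(4)$ of even order whose point stabilizers on $S^3$ are cyclic, for example any subgroup of $\mathrm U(2)$ of even order;
\item[(b)] $\SL(2,p)$, with $p$ an odd prime;
\item[(c)] $R\times\Z/2$, with $R$ the fundamental group of a spherical $3$-manifold.
\end{enumerate}
Then there are closed $4$-manifolds $X_1,X_2,\dots$ with the following properties.
\begin{enumerate}
\item The $X_j$ are all homeomorphic, with $\pi_1\cong G$ and intersection form $\langle-1\rangle$.
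\item Each $X_j$ is irreducible, and its universal cover has nonzero Seiberg--Witten invariant.
\item For every $b\ge1$ and arbitrary homotopy $4$-spheres $\Theta_j$, the manifolds
\[X_j\#(b-1)\CPb\#\Theta_j,\qquad j=1,2,\dots,\]
have pairwise non-diffeomorphic universal covers.
\end{enumerate}
In particular, for every $b\ge1$, some negative definite $4$-manifold with $\pi_1\cong G$ and $b_2=b$ has infinitely many smooth structures.
\end{mainthm}

The theorem of \cite{HNP} is the case $G=\Z/2\times\Z/2$, $b=4$. The excluded group $\Z/2$ is covered by \cite{SS}, and Theorem~\ref{A} contains all the other finite groups in the definite examples above. Class (a) contains all abelian groups of even order on at most two generators, all dihedral groups, and all spherical $3$-manifold groups of even order.

To my knowledge, the theorem gives the first infinite families of definite examples whose finite fundamental group does not retract onto $\Z/2$, such as $\Z/4k$, $\Z/4\times\Z/4$ and the quaternion groups. For $\SL(2,p)$ the manifolds have no connected double cover at all.

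\begin{maincor}\label{B}
\begin{enumerate}
\item[(i)] Every smooth closed definite $4$-manifold with $b_2>0$ and cyclic fundamental group of even order has infinitely many smooth structures.
\item[(ii)] For each prime $p\ge5$ there is an integral homology $\CP$ with fundamental group $\SL(2,p)$ and infinitely many irreducible smooth structures.
\end{enumerate}
\end{maincor}

Part (i) answers \cite[Question 1.2]{BSS} for nonzero definite forms and groups of even order. We make no claim for $b_2=0$ or for groups of odd order. In the odd order case every cover of a negative definite manifold has even $b^+$, so the integer Seiberg--Witten invariants give no information.

Theorem~\ref{A} follows from a general criterion.

\begin{mainthm}\label{C}
Let $N$ be a closed $4$-manifold with an effective circle action without fixed points, and let $s\in\pi_1(N)$ be the class of a principal orbit. Let $g\in\pi_1(N)$, let $d\ne0$ and $e$ be coprime integers, and put
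\[G=\pi_1(N)/\langle\!\langle g^ds^e\rangle\!\rangle .\]
Assume that
\begin{enumerate}
\item[(i)] $G$ is finite, of order $2r$, and the image of $\langle g,s\rangle$ in $G$ has order two;
\item[(ii)] the regular $G$-cover $\widehat N$ of $N$, with the lifted effective circle action, is a principal circle bundle over a $3$-manifold $M$ with $b_1(M)\le r-2$.
\end{enumerate}
Then the conclusions of Theorem~\ref{A} hold for $G$.
\end{mainthm}

\subsection*{Method and credit}
We build one manifold $W$ with boundary $T^3$ and $\pi_1=\Z$, and substitute it for a neighbourhood of an invariant torus in $N$.

The construction of $W$ starts from the genus two surface of Akhmedov and Park \cite{AP10} in $T^4\#\CPb$, and uses torus surgeries as in \cite{BK,FPS}. In \cite{SS,BSS} the exterior of such a surface is closed up by a free involution of its whole boundary. We fold up only part of the boundary. The involution is chosen so that the remaining $3$-torus carries a nonzero relative invariant in the double cover.

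The universal covers of our manifolds are generalized link surgeries in the sense of Fintushel and Stern \cite{FS98}. A twisting argument (Lemma~\ref{twist}) makes the relevant specialization of the Alexander polynomial nonzero. Varying a knot and then applying the finiteness theorem of \cite{HK88} is the strategy of \cite{HNP}.

\section{Seiberg--Witten invariants}

Write $H(Y)=H_2(Y;\Z)/\text{torsion}$. For a closed $4$-manifold $X$ with $b^+>1$ put
\[\cS(X)=\sum_{\fs}\SW_X(\fs)\,[\mathrm{PD}\,c_1(\fs)]\in\Z[H(X)].\]
Up to sign, this is invariant under orientation-preserving diffeomorphisms. If $\SW_X(\fs)\ne0$, we call $\mathrm{PD}\,c_1(\fs)$ a basic class. We use the following published results. All closed $4$-manifolds whose invariants appear in them are assumed to have $b^+>1$.

\smallskip\noindent\textbf{(SW1)} A basic class $K$ satisfies $K^2\ge2\chi+3\sigma$. If $F$ is an embedded surface of genus $\gamma\ge1$ with $F^2\ge0$ and $[F]$ not torsion, then $2\gamma-2\ge F^2+|K\cdot F|$ \cite{KM}.

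\smallskip\noindent\textbf{(SW2)} \cite{FS95,Bauer} Let $X$ and $X'$ be simply connected. Suppose $X'$ is negative definite, with a diagonal basis $f_1,\dots,f_l$, where $l\ge0$. For odd integers $n_i$ we have $\SW_{X\#X'}(K+\sum n_if_i)=\SW_X(K)$, provided the class on the left satisfies the first inequality in (SW1).

\smallskip\noindent\textbf{(SW3)} \cite{T94,T95} The canonical spin$^c$ structure $\fs_\omega$ of a symplectic manifold has invariant $\pm1$. It is the only $\fs$ with nonzero invariant and $c_1(\fs)\cdot[\omega]=c_1(\fs_\omega)\cdot[\omega]$.

\smallskip\noindent\textbf{(SW4)} \cite{MMS} Let $\partial Y=T^3$, and let $\fs$ be a spin$^c$ structure on $Y$ with $c_1(\fs)|_{\partial Y}=0$. For primitive $\gamma\in H_1(\partial Y)$, the \emph{filling along $\gamma$} is $Y\cup(T^2\times D^2)$, with $\partial D^2$ glued to $\gamma$. Let $F(\gamma)$ be the sum of its invariants over all extensions of $\fs$. If $\gamma',\gamma''$ are part of a basis and $i,j$ are coprime, then
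\[F(i\gamma'+j\gamma'')=\pm iF(\gamma')\pm jF(\gamma'').\]

\smallskip\noindent\textbf{(SW5)} \cite{T01} Let $\partial Y$ be a union of $3$-tori. Call $\varpi\in H^2(Y;\R)$ \emph{admissible} if it is nonzero on each of them. There is then a relative invariant $\cS_\varpi(Y)$, defined up to sign. It lies in the Novikov completion of $\Z[H(Y)]$ with respect to $\varpi$, which is an integral domain. Suppose a closed manifold $X$ is cut into pieces $Y_i$ along $3$-tori, and $\varpi\in H^2(X;\R)$ is nonzero on each torus. Then $\cS(X)$ is, up to sign, the product of the images of the $\cS_\varpi(Y_i)$.

\smallskip\noindent\textbf{(SW6)} \cite{MT,T01} Let $E$ be a $3$-manifold with toral boundary and $b_1(E)>1$, and let $\Delta_E$ be its multivariable Alexander polynomial, or equivalently its Milnor torsion. Up to a unit, the relative invariant of $E\times S^1$ is the image of $\Delta_E$ under $h\mapsto2[h\times S^1]$, $h\in H_1(E)$.

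\smallskip
See also \cite[\S3]{Ni} for an account of the gluing theory. The next lemma shows that the choice of $\varpi$ does not matter for our pieces.

\begin{lemma}\label{chamber}
Suppose that, for some boundary component $T^3$ of $Y$, the map $H_2(T^3;\Q)\to H_2(Y;\Q)$ has rank at least two. Then $\cS_\varpi(Y)$ lies in $\Z[H(Y)]$ and, up to sign, is independent of the admissible class $\varpi$. We denote it by $\cS(Y)$.
\end{lemma}

\begin{proof}
Let $P$ be the exterior of a regular fibre in the rational elliptic surface. It is simply connected, so $H_2(\partial P)\to H_2(P)$ is injective.

Glue two copies of $P$ by $-\mathrm{id}$ on $T^3$. This is a fibre sum, and gives the K3 surface, which has $\cS=\pm1$. The gluing map is the identity on $H_2(T^3)$. Hence any admissible class on $P$, taken on both copies, extends over K3. By Mayer--Vietoris, the subgroup of $H(\mathrm{K3})$ generated by the two copies of $H(P)$ has a homomorphism to $H(P)$ that is the identity on each copy. Applying it to (SW5) gives $\cS_\varpi(P)^2=\pm1$. Thus $\cS_\varpi(P)=\pm1$ for every admissible $\varpi$.

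Now cap each boundary component of $Y$ with $P$, and call the result $Y^+$. By Mayer--Vietoris, $H(Y)\to H(Y^+)$ is injective. So every admissible class extends over $Y^+$. Moreover $H_2(Y^+;\Q)$ contains an isotropic plane coming from $T^3$, so $b^+(Y^+)>1$. By (SW5), the image of $\cS_\varpi(Y)$ is $\pm\cS(Y^+)$ for every $\varpi$.
\end{proof}

\section{The building block}

\begin{proposition}\label{block}
There are a $4$-manifold $W$ with $\partial W=T^3$ and a primitive class $\beta\in H_1(\partial W)$ with the following properties.
\begin{enumerate}
\item[(a)] $\pi_1(W)\cong\Z$. The map $\pi_1(\partial W)\to\pi_1(W)$ is onto, and its kernel $D_W$ contains $\beta$.
\item[(b)] The connected double cover $\tW$ has $\chi=6$, $\sigma=-2$ and $b^+=1$. It contains a closed surface of genus $7$ and square $6$.
\item[(c)] The filling $Z$ of $\tW$ along a lift of $\beta$ has $b^+(Z)=2$ and $\cS(Z)\ne0$.
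\end{enumerate}
\end{proposition}

\subsection{A genus two surface and two tori}
Let $A=B=\C/(\Z+i\Z)$, with coordinates $z$ and $w$, and give $A\times B$ the product symplectic form. Fix $0<\delta\ll\varepsilon\ll1$. Choose a smooth function $f\colon\R\to\R$ with $f(t+1)=f(t)+1$ and $f=0$ on $[-\frac14,\frac14]$. The tori
\[C_1=A\times\{0\},\qquad
C_2=\{(\varepsilon e^{\pi i f(\operatorname{Re}w)},w): w\in\C/(2\Z+i\Z)\}\]
are embedded, symplectic and of square zero. They meet at the two points $(\pm\varepsilon,0)$. In the polydiscs $\Pi_\pm=\{|z\mp\varepsilon|\le\delta,\ |w|\le\delta\}$ they are the coordinate axes.

Smooth the node inside $\Pi_+$ and blow up the node inside $\Pi_-$. This gives a symplectic surface $\Sigma\subset T^4\#\CPb$ of genus two and square $4-4=0$. The map $H_1(\Sigma;\Q)\to H_1(T^4;\Q)$ is an isomorphism. Trivialize the boundary of a thin tubular neighbourhood of $\Sigma$ as $\Sigma\times S^1$, and let $\theta$ be the meridian. Put
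\[k=\{\varepsilon\}\times\{\operatorname{Re}w=\tfrac18\}\subset\Sigma,\qquad S=\Sigma\setminus\operatorname{int}\nu k,\]
where $\nu k$ is a thin annulus. Then $S$ has genus one and two boundary circles.

The Lagrangian tori
\[T_1=\{\operatorname{Im}z=\tfrac12\}\times\{\operatorname{Im}w=\tfrac13\},\qquad
T_2=\{\operatorname{Re}z=\tfrac12\}\times\{\operatorname{Im}w=\tfrac23\}\]
are disjoint from each other and from $\Sigma$. Let $\mu_1,\mu_2$ be their meridians. Let $\lambda_1$ be the product push-off of the first circle factor of $T_1$, and $\lambda_2$ that of the second circle factor of $T_2$.

Let $V^\circ$ be the exterior of $\Sigma\cup T_1\cup T_2$. Fill its two $3$-torus boundary components along $\lambda_1+n\mu_1$ and $\lambda_2+n\mu_2$, and call the result $V$. The integer $n$ will be chosen in \S\ref{nonvan}. We have $\partial V=\Sigma\times S^1$ and $\chi(V)=3$.

Put $z_0=\varepsilon+\delta$ and use the base point $(z_0,\delta)$. In $A\times\{\delta\}$, let $y$ be the vertical circle through the base point. Let $x$ be the horizontal circle, modified to pass just above the disc $|z|<z_0$. In $\{z_0\}\times B$, let $b$ be the vertical circle, and let $a$ be the horizontal circle, modified to pass just above the disc $|w|<\delta$. These four loops generate $\pi_1(T^4\#\CPb)=\Z^4$.

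\begin{lemma}\label{relations}
The following hold in $\pi_1(V^\circ)$.
\begin{enumerate}
\item[(i)] Up to conjugacy and inversion,
\[\mu_1=[y,b],\quad\mu_2=[x,b],\quad\theta=[a,b],\quad\lambda_1=x,\quad\lambda_2=a.\]
\item[(ii)] After moving the base point along one path, $x,y,b$ are all represented by loops in $S\times S^1$. Their projections $\bar x,\bar y,\bar b$ form a basis of $H_1(S)$, and $\bar x,\bar y$ are simple loops crossing once.
\item[(iii)] $[x,y]=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The tori $y\times b$, $x\times b$ and $\{z_0\}\times B$ each meet $\Sigma\cup T_1\cup T_2$ in one transverse point. These points lie on $T_1$, $T_2$ and $\Sigma$ respectively. This gives the first three relations.

To move $\lambda_1$ to $x$, first move its $w$-coordinate to $\delta$ within $\{0\le\operatorname{Im}w<\frac13\}\setminus\{0\}$. Then isotope it in $\{|z|\ge z_0\}\times\{\delta\}$. To move $\lambda_2$ to $a$, first move its $z$-coordinate along the real interval $[z_0,\frac12)$. Then isotope it in $\{z_0\}\times(B\setminus\{0\})$. These homotopies miss $\Sigma\cup T_1\cup T_2$.

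(ii) The complement of the smoothing annulus in $\Pi_+$ has infinite cyclic fundamental group. The positive meridians of the two branches represent the same generator.

Push $x,y$ radially in $w$ to the circle bundle over $C_1$. Push $b$ radially in $z-\varepsilon$ to the circle bundle over $\{\varepsilon\}\times\{\operatorname{Re}w=\delta\}\subset C_2$. The two resulting base points are joined by the union of two radial segments in $\Pi_+\setminus\Sigma$. They are also joined by a path in the circle bundle over the smoothing annulus. After adding a multiple of the fibre to the second path, the two paths are homotopic in $\Pi_+\setminus\Sigma$. Thus all three based loops lie in $S\times S^1$. The curves $\bar x,\bar y$ are the standard generators of the punctured torus coming from $C_1$, and $\bar b$ is parallel to $k$. This proves (ii).

(iii) Let $A^\circ$ be $A$ with the discs $|z\mp\varepsilon|<\delta$ removed, and let $c_\pm$ be their counterclockwise boundaries. The manifold $A^\circ\times\{|w|=\delta\}$ lies in $V^\circ$, and $\theta$ is central in its fundamental group. In that group, $[x,y]^{\pm1}$ is a product of a conjugate of $c_+$ and a conjugate of $c_-$.

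By the description of $\Pi_+\setminus\Sigma$ above, $c_+\theta^{-1}$ is null-homotopic in $V^\circ$. So is $c_-\theta$, because it bounds the proper transform of the diagonal disc $z+\varepsilon=w$ in $\Pi_-$. The two conjugates therefore map to $\theta$ and $\theta^{-1}$, and $[x,y]=1$.
\end{proof}

\subsection{Folding part of the boundary}
Identify $S$ with the torus $\R^2/(2\Z\times\Z)$ with two equal small round discs removed, centred at $(\frac12,\frac12)$ and $(\frac32,\frac12)$. Write $(\xi,\eta)$ for the coordinates. The classes $\bar y$ and $\bar x\bar y$ are represented by simple loops crossing once. We can therefore choose the identification so that the base point is $(0,0)$ and
\begin{equation}\label{marking}
\bar y=\{\eta=0\},\qquad \bar x\bar y=\{\xi=0\}.
\end{equation}

The involution $\rho(\xi,\eta)=(\xi+1,-\eta)$ of $S$ is free, reverses orientation, and exchanges the boundary circles. The quotient $S/\rho$ is a Klein bottle with one hole. Its fundamental group is free on generators $u,v$, where $\bar y=u^2$ and $\bar x\bar y=v$. Its boundary is homologous to $\pm2v$.

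Glue two copies of $V$ along $S\times S^1$ by $\rho\times\mathrm{id}$, round the corners, and call the result $\tW$. Exchanging the copies is a free orientation-preserving involution. Let $W$ be the quotient.

The boundary of $W$ is the product of $S^1$ with the torus obtained from $\nu k$ by identifying its ends using $\rho$. Thus $H_1(\partial W)$ has a basis $\theta,k,\ell$, where $\ell$ comes from an arc across $\nu k$. A basis of $H_1(\partial\tW)$ is $\theta,k,\tilde\ell$, where $\tilde\ell$ double covers $\ell$.

\begin{proof}[Proof of Proposition~\ref{block}(a)]
By van Kampen's theorem, $\pi_1(W)$ is the pushout of
\[\pi_1(V)\longleftarrow\pi_1(S\times S^1)\longrightarrow\pi_1((S/\rho)\times S^1)=\langle u,v\rangle\times\langle\theta\rangle.\]
Let $\Gamma\subset\pi_1(W)$ be the image of the group on the right. By Lemma~\ref{relations}(ii) it contains $x,y,b$. Up to powers of the central element $\theta$, we have $y=u^2$ and $xy=v$. Since $[x,y]=1$, the element $u^2$ commutes with $v$. It also commutes with $u$ and $\theta$. Hence $y$ is central in $\Gamma$, and $[y,b]=1$.

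Lemma~\ref{relations}(i) and the relations $\lambda_i\mu_i^n=1$ now give, in this order,
\[\mu_1=1,\qquad x=1,\qquad\mu_2=1,\qquad a=1,\qquad\theta=1\]
in $\pi_1(W)$. Since all three meridians die, $\pi_1(V^\circ)\to\pi_1(W)$ factors through $\pi_1(T^4\#\CPb)$. As $\pi_1(V^\circ)$ surjects onto $\pi_1(V)$, the image of $\pi_1(V)$ is generated by $y$ and $b$, which lie in $\Gamma$. So $\pi_1(W)=\Gamma$. Finally $v=xy=u^2$, so $u$ generates $\pi_1(W)$.

To see that $u$ has infinite order, define a homomorphism $\psi$ to $\Z$ on the right-hand group by
\[\psi(u)=1,\qquad\psi(v)=2,\qquad\psi(\theta)=0.\]
Then $\psi(\bar x)=0$ and $\psi(\bar y)=2$. On $\pi_1(V^\circ)$ define $\psi$ through $\Z^4$ by $x,a\mapsto0$, $y\mapsto2$ and $b\mapsto\psi(\bar b)$. It kills $\mu_i$ and $\lambda_i$, so it extends over $V$. The two definitions agree on the basis $x,y,b,\theta$ of $H_1(S\times S^1)$. They therefore give an isomorphism $\psi\colon\pi_1(W)\to\Z$.

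Orient $k$ so that $\psi(k)=2\psi(v)=4$. The loop $\ell$ does not lift to a loop in $\tW$, so $q=\psi(\ell)$ is odd. Hence $\pi_1(\partial W)\to\pi_1(W)$ is onto. The primitive class
\[\beta=qk-4\ell\]
lies in its kernel. Its lift, also denoted by $\beta$, is $qk-2\tilde\ell$.
\end{proof}

Let $V_\infty$ be the exterior of $\Sigma$ in $T^4\#\CPb$, with no surgeries performed. Extend $\rho$ over $\nu k$ as a reflection fixing $k$ and preserving the arc that defines $\ell$. Set
\[U=V_\infty\cup_{\rho\times\mathrm{id}}V_\infty,\qquad \Lambda=k\times S^1\subset U.\]
Then $\chi(U)=6$ and $\sigma(U)=-2$. The manifold $\tW$ is obtained from $U$ by removing a neighbourhood of $\Lambda$, whose meridian is $\tilde\ell$, and performing the surgeries on both copies of $T_1$ and $T_2$.

Let $U^\circ$ be the exterior of these five tori. Every closed manifold obtained by filling $U^\circ$ has $\chi=6$ and $\sigma=-2$, and hence
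\begin{equation}\label{bplus}
b^+=b_1+1.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{block}(b)]
The values of $\chi$ and $\sigma$ follow by additivity. The filling of $\tW$ along $\tilde\ell$ has finite fundamental group, so \eqref{bplus} gives $b^+(\tW)\le1$.

The exceptional sphere meets $\Sigma$ positively in two points of $S$. It gives an annulus in $V$ bounded by two fibres of $S\times S^1$. This annulus has relative self-intersection $-1$ for the product framing. Take it in both copies of $V$, with the opposite orientation in the second. Match up the boundaries by an isotopy of $S$ performed in a collar. The result is a torus in $\tW$ of square $-2$, which meets a push-off of $\Sigma$ into the first copy of $V$ positively in two points.

Add two parallel push-offs of $\Sigma$ and smooth the four intersection points. The resulting surface has square $-2+8=6$ and Euler characteristic $-4-8=-12$. Its genus is $7$, and its existence shows that $b^+(\tW)=1$.
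\end{proof}

\subsection{Nonvanishing}\label{nonvan}

\begin{proof}[Proof of Proposition~\ref{block}(c)]
By (a), $\pi_1(Z)=\Z$. So $b^+(Z)=2$ and $H^2(Z;\Z)$ is torsion-free. It suffices to find one spin$^c$ structure on $Z$ with nonzero invariant.

The manifold $U$ is a symplectic sum \cite{Gompf} of two copies of $T^4\#\CPb$, the second carrying the negative of the symplectic form of the first (compare \cite[\S2.2]{BSS}). Let $\omega$ be the resulting form. Both copies of $T_1$ and $T_2$ remain Lagrangian.

Since $H^1(T^4;\Q)\to H^1(\Sigma;\Q)$ is an isomorphism, Mayer--Vietoris gives $b_1(U)=4$. For the same reason the first map in the exact sequence
\[H_3(T^4\#\CPb;\Q)\to H_1(\Sigma;\Q)\to H_2(V_\infty;\Q)\]
is onto. The second map sends $k$ to $\Lambda$, so $[\Lambda]$ is torsion. Thus $[\omega]$ and $c_1(\fs_\omega)$ vanish on all five tori. In particular $c_1(\fs_\omega)$ vanishes on $\partial U^\circ$.

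Fill $U^\circ$ along a class $\gamma_0$ at $\Lambda$ and along classes $\boldsymbol\gamma=(\gamma_1,\dots,\gamma_4)$ at the other tori. Let $F(\gamma_0;\boldsymbol\gamma)$ be the sum of the invariants over all extensions of $\fs_\omega|_{U^\circ}$. Write $\boldsymbol\mu$ and $\boldsymbol\lambda$ for the four meridians and the four push-offs.

We use two kinds of filling. Those with $\boldsymbol\gamma=\boldsymbol\mu$ have $b_1\ge3$. Those with $\gamma_0=\beta$ and each $\gamma_i$ in the span of $\mu_i,\lambda_i$ have $b_1\ge1$, because $\psi$ extends over them. By \eqref{bplus}, all of them have $b^+>1$. Summing (SW4) over extensions across the other four fillings shows that its formula holds for $F$ in each variable.

Spin$^c$ structures on $U$ that agree on $U^\circ$ differ by combinations of the Poincar\'e duals of the five tori. These pair trivially with $[\omega]$. Hence (SW3) gives
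\[F(\tilde\ell;\boldsymbol\mu)=\pm1.\]

In the filling with slopes $(k;\boldsymbol\mu)$, a push-off of $\Sigma$ compresses along $k$. Its class is therefore represented by a torus of square zero. Every extension of $\fs_\omega|_{U^\circ}$ has first Chern class evaluating to $\pm2$ on this class. Hence (SW1) gives
\[F(k;\boldsymbol\mu)=0.\]

Since $\beta=qk-2\tilde\ell$, it follows that $F(\beta;\boldsymbol\mu)=\pm2$. Applying (SW4) in the other four variables gives
\[|F(\beta;\boldsymbol\lambda+n\boldsymbol\mu)|=2n^4+O(n^3).\]
Fix $n$ so large that this is nonzero. This filling is $Z$, so $\cS(Z)\ne0$.
\end{proof}

We record one more property. Identify $D_W$ with its lift to $\partial\tW$, and $H_2(T^3)$ with $\bigwedge^2H_1(T^3)$. The kernel of $H_2(\partial\tW;\Q)\to H_2(\tW;\Q)$ is Poincar\'e dual to the image of $H^1(\tW;\Q)=\Q\psi$. Therefore
\begin{equation}\label{kerW}
\ker\bigl(H_2(\partial\tW;\Q)\to H_2(\tW;\Q)\bigr)=\textstyle\bigwedge^2D_W\otimes\Q .
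\end{equation}
In particular Lemma~\ref{chamber} applies to $\tW$.

The core torus of the filling in $Z$ has a dual class, because $\beta$ bounds in $\tW$. So some class in $H^2(Z;\R)$ is nonzero on $\partial\tW$. By (SW5) and Proposition~\ref{block}(c),
\begin{equation}\label{WinZ}
\text{the image of $\cS(\tW)$ in $\Z[H(Z)]$ is nonzero.}
\end{equation}

\section{Proof of Theorem \ref{C}}

\subsection{The construction}
The orbit space $O=N/S^1=M/G$ is an oriented $3$-orbifold whose singular set is a link. Let $O^\circ$ be its regular part. Represent $g$ by a loop whose projection is an embedded knot $\kappa\subset O^\circ$. Any knot homotopic to $\kappa$ in $O^\circ$ can be used in its place, and we will use this freedom below.

Let $Y_0\subset N$ be the exterior of the invariant torus over $\kappa$. The group $H_1(\partial Y_0)$ has a basis $m,g,s$, where $m$ is the meridian. The subgroup
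\[D=\langle m,\ dg+es\rangle\]
is a direct summand of rank two. It contains no nonzero multiple of $s$, since $d\neq0$. Form
\[X=Y_0\cup W\]
using an orientation-reversing diffeomorphism of the boundaries that takes $D_W$ onto $D$. We can choose it to take $\beta$ to any prescribed primitive element of $D$.

By Proposition~\ref{block}(a),
\[\pi_1(X)=\pi_1(Y_0)/\langle\!\langle D\rangle\!\rangle=G.\]
By hypothesis (i), the image of $\pi_1(W)$ in $G$ has order two. The universal cover is therefore
\[\tX=Y\cup\tW_1\cup\dots\cup\tW_r,\]
where the $\tW_i$ are copies of $\tW$, permuted transitively by $G$. Here $Y\subset\widehat N$ is a principal circle bundle over the exterior $E$ of the preimage $L\subset M$ of $\kappa$. The link $L$ has $r$ components, and $r\ge2$ by hypothesis (ii). Let $m_1,\dots,m_r\in H_1(E)$ be their meridians.

\begin{lemma}\label{homology}
\begin{enumerate}
\item[(i)] $H_1(E)\cong\Z^r$ and $Y\cong E\times S^1$. The intersection form of $Y$ vanishes.
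\item[(ii)] $X$ has intersection form $\langle-1\rangle$. Also $\chi(\tX)=6r$, $\sigma(\tX)=-2r$ and $b^+(\tX)=2r-1>1$.
\item[(iii)] The map $h\mapsto[h\times S^1]$ embeds $\mathcal A=H_1(E)/H_1(E)^G$ in $H(\tX)$.
\item[(iv)] Every $m_i$ is nonzero in $\mathcal A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\tX$ is simply connected, $H_1(\partial Y)\to H_1(Y)$ is onto. Hence so is $H_1(\partial E)\to H_1(E)$. It follows that $H_1(E,\partial E)\cong\Z^{r-1}$ injects into $H_0(\partial E)$. By duality, $H^2(E)\to H^2(\partial E)$ is injective, $H_1(E)$ is torsion-free, and $b_2(E)=r-1$. As $\chi(E)=0$, we get $b_1(E)=r$.

The circle bundle is trivial over $\partial E$, because it extends over the solid tori $\nu L$. It is therefore trivial over $E$. The boundary tori span $H_2(E;\Q)$. So all of $H_2(Y;\Q)$ comes from $\partial Y$, and the intersection form of $Y$ vanishes.

(ii) Additivity gives $\chi(\tX)$ and $\sigma(\tX)$, and hence $b^+(\tX)$. Dividing by $|G|=2r$ gives $\chi(X)=3$ and $\sigma(X)=-1$. Also $b_1(X)=0$.

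(iii) Let $D_i$ be the lift of $D$ to the $i$th component of $\partial Y$, and let $\delta_i$ generate $\bigwedge^2D_i$. By \eqref{kerW} and Mayer--Vietoris,
\begin{equation}\label{kerY}
\ker\bigl(H_2(Y;\Q)\to H_2(\tX;\Q)\bigr)=\operatorname{span}(\delta_1,\dots,\delta_r).
\end{equation}
Since $D_i$ is transverse to the fibre, $\delta_i$ projects to a nonzero multiple of the $i$th boundary torus of $E$. These projections span a space of dimension $r-1$. The classes $h\times S^1$ project to zero. Hence the kernel of $H_1(E;\Q)\to H_2(\tX;\Q)$ has dimension at most one.

This map is $G$-equivariant, since it sends a loop to the torus of fibres over it. Its image consists of classes of square zero, while $H_2(\tX;\Q)^G\cong H_2(X;\Q)$ is definite. So its kernel contains $H_1(E;\Q)^G\cong H_1(E/G;\Q)$. This space is nonzero, because $E/G$ is an orientable topological $3$-manifold with torus boundary. The kernel is therefore exactly $H_1(E;\Q)^G$. As $H_1(E)$ is torsion-free, (iii) follows.

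(iv) The meridians span a subspace of $H_1(E;\Q)$ of dimension $r-b_1(M)\ge2$. The group $G$ permutes them transitively, up to sign. So none of them is $G$-invariant.
\end{proof}

\subsection{Choosing the knot}

\begin{lemma}\label{twist}
The knot $\kappa$ can be changed by a homotopy in $O^\circ$ so that $\Delta_E$ has nonzero image in $\Z[\mathcal A]$.
\end{lemma}

\begin{proof}
By Lemma~\ref{homology}, there is a character $\zeta\colon\mathcal A\to\mathrm U(1)$ with $\zeta(m_i)\ne1$ for all $i$. Let $\C_\zeta$ be the associated local system on $E$. It is acyclic on $\partial E$.

Suppose $H_1(E;\C_\zeta)=0$. Since $H_0$, $H_3$ and $\chi(E)$ vanish, $E$ is then $\C_\zeta$-acyclic. In that case $\zeta(\Delta_E)$ is the Reidemeister torsion of $(E,\zeta)$, and is nonzero \cite{Turaev}. So it suffices to change $\kappa$ to make this homology group vanish.

\emph{Step 1: curves that span $H_1(E;\C_\zeta)$.}
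Let $h_1,\dots,h_l$ generate $\pi_1(E)$, and regard $m_1$ as a based loop. The commutators $[m_1,h_j]$ define classes in $H_1(E;\C_\zeta)$, and we claim that they span it. Let $\phi$ be a $1$-cocycle for the dual character $\bar\zeta$. Then
\[\phi([m_1,h_j])=(\bar\zeta(m_1)-1)\phi(h_j)-(\bar\zeta(h_j)-1)\phi(m_1).\]
Since $\bar\zeta(m_1)\ne1$, a cocycle for which all these values vanish is a coboundary. This proves the claim.

The free homotopy class of $[m_1,h_j]$ is represented by the boundary of a disc in $M$. This disc consists of two small, oppositely oriented meridian discs of the first component of $L$, joined by a thin band in $E$. By general position of the cores of the bands, we may assume that these discs project to disjoint embedded discs in $O^\circ$.

Take their full preimage in $M$, and let $c_1,\dots,c_t$ be its boundary circles. They form a $G$-invariant link in $E$, and they span $H_1(E;\C_\zeta)$. Let $E_0\subset E$ be the exterior of this link. Let $\mu'_j,\lambda'_j$ be the meridian and the disc-framed longitude of $c_j$, oriented in the standard way. Tubing the disc along an arc of $L$ shows that
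\begin{equation}\label{null}
\lambda'_j=0\quad\text{in }H_1(E_0;\Z).
\end{equation}

\emph{Step 2: surgery on these curves.}
The space $H_1(\partial E_0;\C_\zeta)\cong\C^{2t}$ has basis $\mu'_j,\lambda'_j$ and the standard skew-Hermitian intersection form. It surjects onto $H_1(E_0;\C_\zeta)$. Indeed, the quotient of the latter by the $\mu'_j$ is $H_1(E;\C_\zeta)$, which the $\lambda'_j$ span. By Poincar\'e--Lefschetz duality, the kernel $\mathcal L$ of this surjection is isotropic of dimension $t$.

For $\tau\in\C$, the vectors $\mu'_j+\tau\lambda'_j$ form a basis of $\C^{2t}/\mathcal L$ exactly when a certain determinant, polynomial in $\tau$, is nonzero. It is nonzero at $\tau=i$, because the vector $\sum\alpha_j(\mu'_j+i\lambda'_j)$ has self-pairing $\pm2i\sum|\alpha_j|^2$ and so lies in $\mathcal L$ only if it is zero. We may therefore choose an \emph{integer} $\tau$ at which the determinant is nonzero. The Dehn filling $E'$ of $E_0$ along all the $\mu'_j+\tau\lambda'_j$ then satisfies $H_1(E';\C_\zeta)=0$.

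\emph{Step 3: identifying the result.}
These fillings are $1/\tau$-surgeries on the boundaries of an invariant family of disjoint discs. So $E'$ is equivariantly diffeomorphic to the exterior of the preimage of a knot $\kappa'\subset O^\circ$, obtained from $\kappa$ by full twists along the projected discs. The twists take place in balls, so $\kappa'$ is homotopic to $\kappa$.

By \eqref{null}, both $H_1(E)$ and $H_1(E')$ are the quotient of $H_1(E_0)$ by the $\mu'_j$. This identification respects $G$ and $\zeta$. Hence $\zeta$ factors through $H_1(E')/H_1(E')^G$, and $\zeta(\Delta_{E'})\ne0$.
\end{proof}

Start with a knot as in Lemma~\ref{twist}, and tie $j$ trefoils into it inside a small ball in $O^\circ$. This does not change its homotopy class or the $G$-module $H_1(E)$. It ties at least $j$ local trefoils into $L$. Each of them multiplies $\Delta_E$ by a factor $m_i^2-m_i+1$, by the product formula for torsion \cite{Turaev}. By Lemma~\ref{homology}(iv), these factors are nonzero non-units in the domain $\Z[\mathcal A]$. So, for any given $j$, we can arrange that
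\begin{equation}\label{factors}
\text{the image of $\Delta_E$ in $\Z[\mathcal A]$ is nonzero and divisible by a product of $j$ non-units.}
\end{equation}

\subsection{Choosing the gluing}
Fix a knot satisfying \eqref{factors}. Let $T$ be the first component of $\partial Y$, and let $\mathcal K$ be the kernel of $H_2(T;\Q)\to H_2(\tX;\Q)$. By \eqref{kerY}, $\mathcal K$ does not depend on which of the allowed gluing maps is used.

The space $\mathcal K$ contains $\delta_1$. It does not contain $m_1\times S^1$, by Lemma~\ref{homology}. Hence its annihilator in $H_1(T;\Q)$, for the intersection pairing of $T$, is a nonzero subspace of $D_1\otimes\Q$. Choose the gluing so that $\beta$ lies in this annihilator. Then
\[\mathcal K\subset\beta\wedge H_1(T;\Q),\]
so every class in $\mathcal K$ dies in the filling $Z$.

By Mayer--Vietoris, the kernel of $H_2(\tW_1;\Q)\to H_2(\tX;\Q)$ is the image of $\mathcal K$. Therefore $H(\tW_1)\to H(Z)$ factors through the image of $H(\tW_1)$ in $H(\tX)$. By \eqref{WinZ}, the image of $\cS(\tW_1)$ in $\Z[H(\tX)]$ is nonzero. By $G$-symmetry, the same holds for every $\tW_i$.

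The classes $m_i\times S^1$ are nonzero in $H(\tX)$, so some $\varpi\in H^2(\tX;\R)$ is nonzero on all of them. Lemma~\ref{chamber} applies to $Y$, because $m_1\times S^1$ and the first boundary torus of $E$ are independent in $H_2(Y;\Q)$. By (SW5),
\begin{equation}\label{product}
\cS(\tX)=\pm\,\cS(E\times S^1)\prod_{i=1}^r\cS(\tW_i),
\end{equation}
where each factor is mapped to $\Z[H(\tX)]$. By (SW6), Lemma~\ref{homology}(iii) and \eqref{factors}, the first factor is nonzero and divisible by a product of $j$ non-units. Hence $\cS(\tX)\ne0$.

Let $\Omega(\tX)$ be the number of prime factors of $\cS(\tX)$, counted with multiplicity, in the unique factorization domain $\Z[H(\tX)]$. This is an invariant of the oriented diffeomorphism type, and we have shown that
\begin{equation}\label{omega}
j\le\Omega(\tX)<\infty.
\end{equation}

\subsection{Basic classes and irreducibility}
By \eqref{product}, every basic class of $\tX$ has the form $K=K_0+K_1+\dots+K_r$, where $K_0$ comes from $Y$ and $K_i$ comes from $\tW_i$. Classes from different pieces are orthogonal, and $K_0^2=0$.

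Let $F_i\subset\tW_i$ be the surface of genus $7$ and square $6$. By (SW1), $|K_i\cdot F_i|=|K\cdot F_i|\le6$. Since $b^+(\tW_i)=1$, the orthogonal complement of $F_i$ in $H_2(\tW_i;\R)$ is negative semidefinite. So
\[K_i^2\le(K_i\cdot F_i)^2/6\le6.\]
On the other hand $\sum K_i^2=K^2\ge2\chi(\tX)+3\sigma(\tX)=6r$. Thus equality holds throughout, and $K_i=\pm F_i$ modulo the radical of the intersection form of $\tW_i$. For all basic classes $K,K'$ of $\tX$ we conclude that
\begin{equation}\label{simple}
K^2=2\chi(\tX)+3\sigma(\tX),\qquad (K-K')^2\ge0.
\end{equation}

Suppose $X=X'\#X''$. Since $G$ is finite, we may assume that $X''$ is simply connected. If it is not a homotopy sphere, its intersection form is $\langle-1\rangle$, generated by a class $f$. It is also a connected summand of $\tX$. Since $\cS(\tX)\ne0$, (SW2) gives two basic classes of $\tX$ that differ by $2f$. As $(2f)^2=-4$, this contradicts \eqref{simple}. Hence $X$ is irreducible.

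\subsection{The infinite family}
By \eqref{omega}, the construction gives infinitely many manifolds $X$ with distinct values of $\Omega(\tX)$. They all have fundamental group $G$ and Euler characteristic $3$. Hambleton and Kreck \cite[Corollary to (1.1)]{HK88} proved that there are only finitely many homeomorphism types of closed oriented $4$-manifolds with a given finite fundamental group and Euler characteristic. We may therefore choose an infinite subfamily $X_1,X_2,\dots$ of homeomorphic manifolds. This proves conclusions (1) and (2) of Theorem~\ref{A}.

The universal cover of $X_j\#(b-1)\CPb\#\Theta_j$ is the connected sum of $\tX_j$ with a simply connected negative definite manifold whose second Betti number is $(b-1)|G|$. By (SW1), (SW2) and the first equation in \eqref{simple}, its invariant is
\[\pm\cS(\tX_j)\prod_{i=1}^{(b-1)|G|}\bigl([f_i]+[f_i]^{-1}\bigr).\]
Each new factor is prime, so this polynomial has $\Omega(\tX_j)+(b-1)|G|$ prime factors. These numbers are distinct for distinct $j$. The covers have the same nonzero signature, so a diffeomorphism between two of them would preserve orientation. This proves (3).

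Homeomorphisms between the $X_j$ preserve orientation for the same reason. So, for fixed $b$, the manifolds $X_j\#(b-1)\CPb$ are all homeomorphic. This completes the proof of Theorem~\ref{C}.\qed

\section{The groups}

\begin{proof}[Proof of Theorem~\ref{A}]
We verify the hypotheses of Theorem~\ref{C}. In each case $r=|G|/2\ge2$.

\smallskip
(a) We first find a character $\vartheta\colon G\to\mathrm U(1)$ that is injective on every point stabilizer. If $G\subset\mathrm U(2)$, the determinant has this property, which also shows that the stabilizers are cyclic.

In general, $S^3/G$ is topologically a rational homology sphere. Its branch set is a link $J$, with meridians $\alpha_i$ and branching orders $n_i$, and
\[G=\pi_1((S^3/G)\setminus J)/\langle\!\langle\alpha_i^{n_i}\rangle\!\rangle.\]
The $\alpha_i$ are linearly independent in the rational homology of the link complement. Since $\mathrm U(1)$ is divisible, the assignment $\alpha_i\mapsto\exp(2\pi\sqrt{-1}/n_i)$ extends to a character. It descends to the required $\vartheta$.

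Let $G$ act on $S^3\times S^1$ by the given action on $S^3$ and by $\vartheta$ on $S^1$. This action is free. Put $N=(S^3\times S^1)/G$, with the circle acting on the second factor. Then $\pi_1(N)/\langle s\rangle=G$.

Let $g\in\pi_1(N)$ lift an element of order two, so that $g^2=s^c$ for some integer $c$. Take $d=4$ and $e=1-2c$. These are coprime, and $g^ds^e=s$. Hypothesis (i) holds, and (ii) holds with $M=S^3$.

\smallskip
(b) Campbell and Robertson \cite{CR} proved that, for an odd prime $p$,
\[\SL(2,p)=\bigl\langle x,y\bigm| x^2=(xy)^3,\ (xy^4xy^{(p+1)/2})^2y^px^{2\lfloor p/3\rfloor}=1\bigr\rangle.\]
Put $z=xy$. Then $G=\SL(2,p)$ is the quotient of $\langle x,z\mid x^2=z^3\rangle$ by the normal closure of a single element $g$.

For $c=2,3$, let $N_c=(S^3\times S^1)/(\Z/c)$, where the generator acts by a rotation of order $c$ about a great circle of $S^3$ and by a rotation of order $c$ of $S^1$. The group $\pi_1(N_c)\cong\Z$ is generated by an exceptional orbit, whose $c$th power is a principal orbit. Remove an invariant neighbourhood $B^3\times S^1$ of a principal orbit from each of $N_2$ and $N_3$, and glue the boundaries equivariantly. The resulting manifold $N$ has
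\[\pi_1(N)=\langle x,z\mid x^2=z^3\rangle,\qquad s=x^2.\]
Take $d=1$ and $e=0$.

The images of $x$ and $z$ generate the nonabelian group $G$, so neither is central. The image of $s$ is central. It is nontrivial, since the only solutions of $x^2=1$ in $G$ are $\pm I$. Thus $s\mapsto-I$, and (i) holds.

The orbifold $N/S^1$ has fundamental group $\Z/2*\Z/3$, and its local groups inject into $G/\langle s\rangle=\mathrm{PSL}(2,p)$. So the lifted circle action is free, and $\pi_1(M)$ is a torsion-free subgroup of index $r$ in $\Z/2*\Z/3$. Such a subgroup is free of rank $1+r/6$. Since $r\ge12$, we have $b_1(M)=1+r/6\le r-2$, which is (ii).

\smallskip
(c) Take $N=(S^3/R)\times S^1$, with $g=1$, $d=1$ and $e=2$. Then $G=R\times\Z/2$ and $M=S^3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{B}]
(i) The case $\pi_1=\Z/2$ is due to Stipsicz and Szab\'o \cite{SS}. In the other cases, orient the manifold to be negative definite. By Donaldson's theorem \cite{Don}, its intersection form is $b\langle-1\rangle$ with $b\geq1$.

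By \cite{HK93}, a closed oriented topological $4$-manifold with a given finite cyclic fundamental group is determined by its intersection form, $w_2$-type and Kirby--Siebenmann invariant. An odd form determines the $w_2$-type, and the Kirby--Siebenmann invariant of a smooth manifold vanishes. So the manifold is homeomorphic to every $X_j\#(b-1)\CPb$ given by Theorem~\ref{A}(a).

(ii) The group $\SL(2,p)$ is perfect for $p\ge5$. With reversed orientation, the manifolds $X_j$ of Theorem~\ref{A}(b) therefore have the integral cohomology ring of $\CP$.
\end{proof}

\end{document}
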